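# Exact scaling of the coexistence line of excited states in Ising strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transfer matrix of the square-lattice Ising strip of width $L$ in a bulk field $H$ of order $1/L$. At every subcritical temperature we determine the low-lying levels rigorously, with an error $O(L^{-2})$, for free walls and for the cylinder. This gives the line $H_x(T;L)$ of coexistence of the excited states up to $O(L^{-3})$, and closed expressions for the amplitudes $B(T)$, $C(T)$ and $S(T)$, which had been estimated numerically. On the cylinder the scaling form of the bubble model is proved. For free walls it has to be corrected by a term $D(T)L^{-2}$, which we determine and show to be strictly positive.

---

A magnet confined to a strip has no phase transition, but a bulk first-order line still appears in its transfer-matrix (TM) spectrum as a sequence of avoided level crossings [1]. The crossing of the two lowest levels at zero field is well understood, rigorously so at low temperature [2]. Much less has been proved about the next one, which involves excited states and governs the correlation length $\xi$.

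We consider the model

$$\mathcal H=-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j-H\sum_i\sigma_i,\qquad J,H>0,\tag{1}$$

on an $L\times\infty$ strip, either with free walls or closed into a cylinder. From the bubble model, Abraham, Parry and Upton [3] predicted that

$$1/\xi\approx PLH\quad(H<H_x),\qquad 1/\xi\approx R+SH^{2/3}\quad(H>H_x),\tag{2}$$

$$H_x\approx AL^{-1}+BL^{-5/3}+CL^{-7/3}+\dots\tag{3}$$

Drzewiński [4] tested these forms for free walls with the density-matrix renormalization group. He reported the three exponents of Eq. (3) and obtained $B$, $C$ and $S$ numerically.

The power $H^{2/3}$ reflects the confinement of domain walls (kinks) found by McCoy and Wu [5]. Formal weak-field expansions of the bulk spectrum are known in field theory [6] and for quantum chains [7], where a scattering length can add a term linear in the field. For finite quantum Ising chains, Pelissetto, Rossini and Vicari [8] derived an expansion of the crossing field, allowing an $L^{-2}$ term, at small transverse field. They conjectured it throughout the ordered phase and fitted its coefficients. The closest rigorous result is that of Ioffe, Ott, Shlosman and Velenik [9]: in a field of order $1/L$, an interface along a wall converges to the Ferrari–Spohn diffusion. This identifies the leading Airy operator, but not the TM levels or their corrections.

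Here we obtain the levels of the model (1) itself, for all $T<T_c$. The field term is not small in norm. Its commutators are small, however, and this lets us replace the TM by a local Hamiltonian with a controlled error. The tools are borrowed from free-fermion theory [10] and from the stability theory of gapped quantum systems [11–14].

Let $\lambda_0>\lambda_1\ge\dots$ be the TM eigenvalues, $f_i=-(k_BT/L)\ln\lambda_i$, and $1/\xi=\ln(\lambda_0/\lambda_1)$. Put

$$K=\frac J{k_BT},\quad h=\frac H{k_BT},\quad \tanh K^*=e^{-2K},\quad \tau=2(K-K^*),\quad F=2mh.$$

Here $m=(1-\sinh^{-4}2K)^{1/8}$ is the spontaneous magnetization and $\sigma_0=k_BT\tau$ is Onsager's interfacial tension.

Let $m_j=m^{-1}\lim_{k\to\infty}\langle\sigma_j\sigma_k\rangle$ be the spontaneous magnetization in the $j$th column of a half-plane with a free wall. Griffiths' inequality gives $m_j\le m$. With $-z_n$ the $n$th zero of the Airy function, define

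$$\Gamma=\sum_{j\ge1}\Bigl(1-\frac{m_j}m\Bigr),\qquad x_0=\frac1{2\sinh2K\sinh\tau},\qquad \eta_n=z_n\Bigl(\frac{F^2}{2\sinh\tau}\Bigr)^{1/3},$$

$$\kappa=\frac{3\coth\tau+\sinh\tau}{30},\qquad \nu=\frac{x_0}3(\cosh2K+2\coth\tau),\qquad \rho=\frac{z_1}{(2\tau\sinh\tau)^{1/3}}.$$

**Theorem.** *Fix $0<T<T_c$, $0<\theta_1<\theta_2$ and an integer $k$. The following hold as $L\to\infty$, uniformly in the window $\theta_1\le hL\le\theta_2$.*

*(a) For free walls the gaps $\ln(\lambda_0/\lambda_i)$, $1\le i\le k$, agree up to $O(L^{-2})$ with the $k$ smallest entries of the list $\Delta_-,\Delta_1,\Delta_1,\Delta_2,\Delta_2,\dots$, where*

$$\Delta_-=F(L-2\Gamma),\qquad \Delta_n=\tau+\eta_n+(x_0-\Gamma)F-\kappa\eta_n^2-\nu F\eta_n.\tag{4}$$

*(b) On the cylinder the same holds for the translation-invariant levels, which include $\lambda_1$, with each $\Delta_n$ listed once and*

$$\Delta_-=FL,\qquad \Delta_n=2\tau+2^{1/3}\eta_n-2^{-1/3}\kappa\eta_n^2.\tag{5}$$

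*(c) Take the amplitudes from the Table, and let $\theta_1<A/k_BT<\theta_2$. As in [4], let $H_x$ be a field at which $f_1$ is maximal, here within the window. Then*

$$H_x=\frac AL+\frac B{L^{5/3}}+\frac D{L^2}+\frac C{L^{7/3}}+\frac E{L^{8/3}}+O(L^{-3}).\tag{6}$$

*Among reflection-invariant states (translation-invariant ones on the cylinder), the minimal splitting of the first two excited levels vanishes faster than any power of $1/L$.*

**Table.** Amplitudes in Eq. (6).

| | Free walls | Cylinder |
|---|---|---|
| $A$ | $\sigma_0/2m$ | $\sigma_0/m$ |
| $B/A$ | $\rho$ | $\rho$ |
| $D/A$ | $x_0+\Gamma$ | $0$ |
| $C/A$ | $(\frac23-\kappa\tau)\rho^2$ | $(\frac23-\kappa\tau)\rho^2$ |
| $E/A$ | $[\frac53(x_0+\Gamma)-\nu\tau]\rho$ | $0$ |

In the proof all constants are independent of $L$ and $h$, and $O(r^{-\infty})$ means decay faster than any power. A function of $p$ denotes the convolution that multiplies $e^{ipx}$ by that function. With $\bar x=\min(x,L-x)$, a *wall term* is a matrix with $w_{xy}=O\bigl((1+|x-y|+\bar x)^{-\infty}\bigr)$.

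We begin with the structure of the levels at zero field. Let $X_j$ flip the spin $j$ of a row, and let $\Pi=X_1\cdots X_L$. Up to a constant the zero-field TM is $\mathcal T_0=V_2^{1/2}V_1V_2^{1/2}$, with $V_1=e^{K^*\sum X_j}$ and $V_2=e^{K\sum\sigma_j\sigma_{j+1}}$. The operators

$$a_x=X_1\cdots X_x\sigma_{x+1}\quad(0\le x<L),\qquad b_x=X_1\cdots X_x\sigma_x\quad(1\le x\le L)$$

anticommute and satisfy $a_x^2=-b_x^2=1$, $a_xb_x=\sigma_x\sigma_{x+1}$ and $b_ja_{j-1}=X_j$.

Thus $c_x^\dagger=(a_x+b_x)/2$ creates a kink on the bond $(x,x+1)$, and $N=\sum c_x^\dagger c_x$ counts the kinks. The two rows without kinks are denoted $|\pm\rangle$. Define

$$\cosh\epsilon(p)=\cosh\tau+1-\cos p,\qquad e^{i\phi(p)}\sinh\epsilon(p)=\frac{\cosh2K\,(\sinh2K-\cos p)+i\sin p}{\sinh2K}.\tag{7}$$

**Lemma 1.** *There are a real orthogonal operator $U$ and a number $\Lambda>0$ such that*

$$U^T\mathcal T_0U=\Lambda e^{-\mathcal H_0}\bigl(1+O(L^{-\infty})\bigr),\qquad \mathcal H_0=\sum\mathcal E_{xy}c_x^\dagger c_y\ge\tau N,$$

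*with an error that commutes with $\mathcal H_0$. The operator $U$ is the unit-time evolution under a time-dependent bilinear generator. It commutes with $\Pi$ and with the lattice symmetries. The kernels of the generator and of $\mathcal H_0$ decay exponentially and are convolutions up to wall terms, that of $\mathcal H_0$ being $\epsilon(p)$.*

*Proof.* Take free walls first, and replace $K^*$ by $uK^*$ with $0\le u\le1$. Let $\varsigma$ be the $2\times2$ exchange matrix. Conjugation by $V_2$ acts on each pair $(a_x,b_x)$ as $e^{-2K\varsigma}$, and conjugation by $V_1$ acts on each pair $(a_{j-1},b_j)$ as $e^{2uK^*\varsigma}$.

Hence $\mathcal T_0$ induces a positive band matrix $\mathsf R=\mathsf R_2^{1/2}\mathsf R_1\mathsf R_2^{1/2}$, which is inverted by the sign change $b\to-b$. Its diagonal blocks therefore form $\cosh\ln\mathsf R$, and its off-diagonal blocks form $\sinh\ln\mathsf R$.

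The eigenvalues of $\ln\mathsf R_2$ are $\pm2K$, each $L-1$ times, and two zeros. By the min–max principle, $\ln\mathsf R$ has $L-1$ eigenvalues $\ge\tau$ and $L-1$ eigenvalues $\le-\tau$. To locate the other two, multiply out:

$$(\mathsf R_{ba}f)_x=\sinh(2uK^*)\bigl(\cosh^2\!K\,f_{x-1}+\sinh^2\!K\,f_{x+1}\bigr)-\sinh2K\cosh(2uK^*)f_x.\tag{8}$$

This holds for $x\le L-2$, except that $f_0$ carries $\cosh K$ in place of $\cosh^2K$. It vanishes for $f_0=\cosh K$ and $f_x=\zeta^x$, where $\zeta=\tanh(uK^*)/\tanh K<1$. So the two remaining eigenvalues are exponentially small, uniformly in $u$.

The three spectral projections $\mathsf P_\alpha(u)$ are thus contour integrals of the resolvent at a fixed distance from the spectrum. By the Combes–Thomas bound [15], they and their $u$-derivatives have exponentially decaying kernels. By the resolvent identity, they differ from their infinite-lattice versions by wall terms.

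The same is then true of Kato's generator [11] $\mathsf q=\sum_\alpha\mathsf P_\alpha'\mathsf P_\alpha$, and of the solution of $O'=\mathsf qO$, $O(0)=1$. This orthogonal matrix carries $\mathsf P_\alpha(0)$ to $\mathsf P_\alpha(u)$. The sign change $b\to-b$ permutes the projections, so $O=O_a\oplus O_b$. It is implemented by

$$U'=\tfrac14\sum_{x,y}\bigl(\mathsf q^{a}_{xy}a_xa_y-\mathsf q^{b}_{xy}b_xb_y\bigr)U,\qquad U(0)=1.$$

The construction respects the exchange $a_x\leftrightarrow b_{L-x}$, so $U$ commutes with the reflection of the strip.

At $u=0$ the three spectral subspaces are spanned by the $c_x^\dagger$, by the $c_x$, and by $a_0,b_L$. At $u=1$ the matrix $O^T\mathsf RO$ therefore acts on them as $e^{-\mathcal E}$, $e^{\mathcal E}$ and $1+O(L^{-\infty})$, with $\mathcal E\ge\tau$. The induced action fixes $U^T\mathcal T_0U$ up to a scalar, which gives the stated form.

On the infinite lattice Eq. (8) reads $\mathsf R_{ba}=-e^{i\phi_u}\sinh\epsilon_u$. Here $\phi_u$ is odd, analytic and periodic, $\phi_0=0$, and Eq. (7) holds at $u=1$. The eigenvectors $(e^{-i\phi_u/2},\pm e^{i\phi_u/2})$ are orthogonal to their $u$-derivatives, so they are the transported ones. Hence, up to wall terms,

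$$O_a=e^{-i\phi(p)/2},\qquad O_b=e^{i\phi(p)/2},\qquad\mathcal E=\epsilon(p).\tag{9}$$

On the cylinder the fermions are antiperiodic for $\Pi=1$ and periodic for $\Pi=-1$ [10], and we define $U$ in each sector by Eq. (9). Every bilinear is a product of consecutive factors $X_j$ and $\sigma_j\sigma_{j+1}$, so it acts on an interval of the ring. The two values of $\ln\Lambda=\frac12\sum_p\epsilon(p)$ differ by an exponentially small amount, because $\epsilon$ is analytic. ∎

Before switching on the field we need a notion of locality. Call a uniformly bounded operator $G_j$ *local at $j$* if it lies within $O(r^{-\infty})$, in norm, of an operator acting on the sites at distance at most $r$ from $j$. Call $\sum_jG_j$ *extensive*. Extensive operators have norm $O(L)$, and their commutators are extensive.

We use the Lieb–Robinson bound in the following form [12]. Suppose that the terms of a generator act on intervals and decay exponentially with the interval length. Evolve an operator $G$, supported on an interval $I$, for a time $t$. Dropping the terms that reach farther than $r$ from $I$ changes the result by $O(|I|\,\|G\|\,e^{v|t|-r/r_0})$, for some constants $v$ and $r_0$.

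It follows that $s_j=U^T\sigma_jU$ is local at $j$, and equals a translate of a fixed operator up to $O(\bar\jmath^{-\infty})$. Near a wall it approaches its half-line limit at the rate $O(L^{-\infty})$.

The leading eigenvector of $\mathcal T_0$ is $U(|+\rangle+|-\rangle)/\sqrt2$. With $\mu_j=\langle+|s_j|+\rangle$, the zero-field correlations in a row are therefore

$$\langle\sigma_i\sigma_j\rangle=\mu_i\mu_j+O(|i-j|^{-\infty}).$$

The bulk long-range order is $m^2$ [16], so the bulk value of $\mu_j$ is $\pm m$. We may take it to be $m$, because the spectrum is even in $h$. The half-line limit of $\mu_j$ is then $m_j$, the series for $\Gamma$ converges, and $M=\sum_js_j$ satisfies

$$\langle\pm|M|\pm\rangle=\pm m(L-2\Gamma)+O(L^{-\infty}).\tag{10}$$

On the cylinder $\Gamma$ is absent.

Write $\omega=[\mathcal H_0,\,\cdot\,]$. If $g$ is smooth and bounded together with all its derivatives, then $g(\omega)$ preserves locality. Indeed, write $g=(1+\omega^2)g_1$. The Fourier transform of $g_1$ is $O(|t|^{-\infty})$, and the Lieb–Robinson bound applies to

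$$g_1(\omega)G=\int\hat g_1(t)\,e^{it\mathcal H_0}Ge^{-it\mathcal H_0}dt.$$

Such filters come from quasi-adiabatic continuation and from its use in Schrieffer–Wolff transformations [13]. The next lemma adapts that idea to a transfer matrix. Fix a real, even, smooth function $\chi$, supported in $(-\tau,\tau)$, with $\chi(0)=1$.

**Lemma 2.** *For each $n\ge2$ there are Hermitian extensive operators $G^{(2)},\dots,G^{(n)}$ such that the ordered eigenvalues $E_i$ of*

$$\mathcal H_{\rm eff}=\mathcal H_0-\chi(\omega)G,\qquad G=hM+\sum_{k=2}^nh^kG^{(k)},$$

*satisfy $\ln(\Lambda/\lambda_i)=E_i+O(L^{-n})$ for all $i$, in each sector of the lattice symmetries. Each $G^{(k)}$ is independent of $h$ and has parity $(-1)^k$ under $\Pi$.*

*Proof.* We first estimate ordered exponentials. Let $Z(s)$, for $s$ in a bounded interval, be a polynomial in $h$ with extensive coefficients and no constant term. Let $\Omega(s)$ be the Magnus series of its ordered exponential, truncated after $h^n$. The coefficients of $\Omega$ are integrals of nested commutators. They are therefore extensive, and $\|\Omega\|=O(hL)=O(1)$.

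In the identity $(e^\Omega)'e^{-\Omega}=\int_0^1e^{t\,{\rm ad}\,\Omega}\,\Omega'\,dt$, expand up to $n-1$ commutators. The terms through $h^n$ give $Z$, by the definition of $\Omega$. The other terms and the Taylor remainder are $O(h^{n+1}L)$. By Gronwall's inequality the ordered exponential equals $e^\Omega+O(L^{-n})$.

Now, up to a relative error $O(L^{-\infty})$, the $\lambda_i/\Lambda$ are the eigenvalues of $\mathcal T=e^{-\mathcal H_0/2}e^{hM}e^{-\mathcal H_0/2}$. Put

$$\tilde\chi(\omega)=\frac{\sinh(\omega/2)}{\omega/2}\chi(\omega),\qquad Y=\frac{1-\tilde\chi(\omega)}{1-e^{-\omega}}G,\qquad\Phi=e^{-\omega/2}Y.$$

For Hermitian $G$, the coefficients of $Y$ are extensive, $Y+Y^\dagger=(1-\tilde\chi)G$, and $\Phi$ is anti-Hermitian. We have the exact identities

$$e^{-\Phi}\mathcal Te^{\Phi}=e^{-\mathcal H_0/2}\mathcal Ae^{-\mathcal H_0/2},\qquad \mathcal A=e^{-Y}e^{hM}e^{-Y^\dagger},$$

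$$e^{-\mathcal H_{\rm eff}}=e^{-\mathcal H_0/2}\mathcal Be^{-\mathcal H_0/2},\qquad\mathcal B={\rm T}\exp\int_{-1/2}^{1/2}e^{s\omega}\chi(\omega)G\,ds.$$

Both $\mathcal A$ and $\mathcal B$ are ordered exponentials of the kind just treated. Their Magnus series differ by $hM-G$ plus commutators. At order $h^k$ these commutators involve only $M,G^{(2)},\dots,G^{(k-1)}$, so we choose $G^{(k)}$ recursively to cancel them. Each $G^{(k)}$ is Hermitian, because $\ln\mathcal A$ and $\ln\mathcal B$ are, and it inherits the symmetries.

Then $\mathcal A=\mathcal B+O(L^{-n})$. Both operators are positive with uniformly bounded inverses, so $(1-\delta)\mathcal B\le\mathcal A\le(1+\delta)\mathcal B$ with $\delta=O(L^{-n})$. The min–max principle completes the proof. ∎

The filtered field term cannot create kinks in a uniform row. The following estimate, of a type introduced in [14], makes this quantitative.

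**Lemma 3.** *Let $G=\sum G_j$ be extensive, with Hermitian terms and $\langle\pm|G_j|\pm\rangle=\alpha_j\pm\alpha_j'$. Then*

$$\chi(\omega)G=\sum_j(\alpha_j+\alpha'_j\sigma_j)+W,\qquad \|W\psi\|\le{\rm const}\,\|(N+1)\psi\|.$$

*In particular, $\pm W\le{\rm const}\,(N+1)$.*

*Proof.* Put $W_j=\chi(\omega)G_j-\alpha_j-\alpha_j'\sigma_j$. Since $\chi$ vanishes for $|\omega|\ge\tau$ and $\langle+|G_j|-\rangle=O(L^{-\infty})$, we have $W_j|\pm\rangle=O(L^{-\infty})$.

Let $q_{j,r}$ project on the rows that have a kink within distance $r$ of $j$. A Hermitian range-$r$ approximant of $W_j$ is $O(r^{-\infty})$ on the kernel of $q_{j,r}$, so it may be multiplied by $q_{j,r}$ on both sides. Telescoping gives

$$W_j=\sum_rW_{j,r}+O(L^{-\infty}),\qquad W_{j,r}=q_{j,r}W_{j,r}q_{j,r},\qquad\|W_{j,r}\|\le\delta_r=O(r^{-\infty}).$$

For fixed $r$, split the sites $j$ into $O(r)$ classes with disjoint supports. Within a class all the $W_{j,r}$ and $q_{j,r}$ commute, so

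$$\Bigl(\sum_jW_{j,r}\Bigr)^2\le\delta_r^2\Bigl(\sum_jq_{j,r}\Bigr)^2\le\delta_r^2N^2.$$

Summing over the classes and over $r$ gives the first bound. The second follows because the square root is operator monotone. ∎

We can now reduce the problem to a single kink. Take free walls and $n=2$. Since $G^{(2)}$ is even under $\Pi$ and $\sum|\mu_j-m|=O(1)$, Lemma 3 gives

$$\mathcal H_{\rm eff}=\mathcal H_0-hm\sum_j\sigma_j-h^2\alpha-hW^{(1)}-h^2W^{(2)}.\tag{11}$$

Here $\alpha=O(L)$ is a number independent of $h$, and both $W^{(i)}$ obey the bounds of Lemma 3. We omit the common shift $-h^2\alpha$.

The block $N\ge2$ of Eq. (11) is bounded below by $2\tau-hmL-O(h)$, and its coupling to the block $N\le1$ has norm $O(h)$. By the Schur complement formula, the levels below $\frac32\tau-hmL$ are those of the block $N\le1$, up to $O(h^2)$. In that block $h^2W^{(2)}$ is also $O(h^2)$.

The filter decouples $N=0$ from $N=1$ exactly. The two $N=0$ levels are $\mp hm(L-2\Gamma)$ by Eq. (10), which gives $\Delta_-$.

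The one-kink rows form two families, exchanged by reflection. Rows from different families differ at both walls, so the families are coupled only at order $L^{-\infty}$. This produces the doublets. It suffices to consider the rows $|x\rangle=c_x^\dagger|+\rangle$, whose first $x$ spins are negative.

Put $W_j=\chi(\omega)s_j-\mu_j\sigma_j$. By locality, $\langle x|W_j|y\rangle$ decays faster than any power of $|j-x|+|j-y|$. Hence $\sum_j\langle x|W_j|y\rangle$ equals a bulk kernel $\gamma(x-y)$ plus a wall term.

The kernel $\gamma$ is even, because $W_j$ is real and symmetric. It is also odd, because reflection combined with $\Pi$ maps $|x\rangle$ to $|L-x\rangle$ and reverses the sign of $\sum_jW_j$. So $\gamma=0$.

Finally, $\langle x|\sum\mu_j\sigma_j|x\rangle=m(L-2x)+O(\bar x^{-\infty})$, since the deficits at the two walls cancel. Measured from the lowest level, the one-kink block is therefore

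$$\mathcal E+Fx-F\Gamma+hw,\tag{12}$$

where $w$ is a wall term.

The boundary condition obeyed by the kink is hidden in $\mathcal E$. To expose it, append a decoupled site $x=L$ with $\mathcal E_{LL}=\tau$. Its level lies higher by $FL\ge2m\theta_1$, and so does not affect the low ones. Now conjugate by $O_b$. By Eq. (9), the operator $x$ becomes $x+\phi'(p)/2$ plus a wall term.

The kinetic part becomes $\mathsf k=O_b\mathcal EO_b^T\ge\tau$, and $\cosh\mathsf k$ equals $\mathsf R_{bb}$ up to a rank-one term localized at the right wall. Direct multiplication shows that $\mathsf R_{bb}$ is tridiagonal. Except in its last row and column, it has $\cosh\tau+1$ on the diagonal and $-\frac12$ beside it.

At the left wall $\mathsf R_{bb}$ is thus exactly $\cosh\epsilon(p)$ acting on odd sequences. By the resolvent identity, $\mathsf k$ acts as $\epsilon(p)$ on odd sequences, up to terms exponentially localized at the right wall. The next lemma then applies with $\varepsilon=\epsilon$ and $d=\phi'/2$.

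**Lemma 4.** *Let $\varepsilon(p)=\varepsilon_0+\varepsilon_2p^2+\varepsilon_4p^4+\dots$ and $d(p)=d_0+d_2p^2+\dots$ be real, even, analytic and periodic, and let $p=0$ be the unique, nondegenerate minimum of $\varepsilon$. Let $\mathsf k\ge\varepsilon_0$ have an exponentially decaying kernel. Suppose that, up to $O(L^{-\infty})$, it acts on sequences supported in $x\le3L/4$ as $\varepsilon(p)$ acts on their odd extensions. If $w$ is a Hermitian wall term, the $n$th eigenvalue of $\mathsf h=\mathsf k+Fx+Fd(p)+hw$ is*

$$e_n=\varepsilon_0+\eta+Fd_0+\frac{\varepsilon_4}{5\varepsilon_2^2}\eta^2+\frac{d_2}{3\varepsilon_2}F\eta+O(h^2),\qquad\eta=z_n(\varepsilon_2F^2)^{1/3}.\tag{13}$$

*Proof.* Put $\ell=(\varepsilon_2/F)^{1/3}$, so that $\eta=F\ell z_n$ and $h$ is of order $\ell^{-3}$. We first show that

$$e_n\ge\varepsilon_0+F\ell\,(z_n-o(1)).\tag{14}$$

The terms $Fd+hw$ are $O(h)$ and may be dropped here. Take a partition $\varphi_1^2+\varphi_2^2=1$, smooth on the scale $L$, with $\varphi_1$ supported in $x\le L/2$ and $\varphi_2$ in $x\ge L/4$. Then $\mathsf h-\sum\varphi_i\mathsf h\varphi_i$ is a sum of double commutators and is $O(L^{-2})$.

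On the second piece $\mathsf h\ge\varepsilon_0+FL/4$. By min–max it therefore suffices to prove Eq. (14) for $\varepsilon(p)+F|x|$ on odd sequences over $\mathbb Z$.

Suppose that $(e_n-\varepsilon_0)/F\ell$ tends to a finite $z$ along a subsequence. Interpolate the first $n$ eigenvectors by band-limited functions of $y=x/\ell$. They are odd, bounded in $H^1$ by the kinetic term, and tight by the potential term. A further subsequence therefore converges in $L^2$ to $n$ orthonormal odd functions. By Fatou's lemma, the form of $-\partial_y^2+|y|$ is at most $z$ on their span. Hence $z\ge z_n$, which proves Eq. (14).

Next let $\psi$ be the odd extension of ${\rm Ai}(y-z_n)$, normalized on $y>0$, and put $f_x=\ell^{-1/2}\psi(x/\ell)$. The equation $\psi''=(|y|-z_n)\psi$ shows that $\psi$ has three continuous derivatives and a bounded fourth, all rapidly decaying.

Since $f_x=O(x\ell^{-3/2})$, we have $\|hwf\|=O(h^{3/2})$ and $\langle f,hwf\rangle=O(h^2)$. Taylor expansion of $\psi$ under the even kernels of $\varepsilon$ and $d$ then gives

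$$\|(\mathsf h-\varepsilon_0-\eta-Fd_0)f\|=O(h^{4/3}).$$

Together with Eq. (14), this shows that $e_n=\varepsilon_0+\eta+O(h)$ for each $n$. Neighbouring levels are thus a distance of order $h^{2/3}$ apart. By the Kato–Temple inequality [11], $e_n$ differs from the Rayleigh quotient of $f$ by at most the squared residual divided by this distance. That is $O(h^{8/3-2/3})=O(h^2)$.

It remains to evaluate the quotient. The Fourier transforms of $\psi$ and $|y|\psi^2$ decay as $q^{-5}$ and $q^{-4}$. By Poisson summation, replacing lattice sums by integrals costs $O(\ell^{-6})$, and the quotient is

$$\varepsilon_0+\eta+Fd_0+\varepsilon_4\ell^{-4}\!\int_0^\infty\!\psi''^2dy+Fd_2\ell^{-2}\!\int_0^\infty\!\psi'^2dy+O(\ell^{-6}).$$

The two Airy integrals are $z_n^2/5$ and $z_n/3$, which gives Eq. (13). ∎

From Eq. (7) we find

$$\varepsilon_2=\frac1{2\sinh\tau},\qquad\varepsilon_4=-\frac1{24\sinh\tau}-\frac{\cosh\tau}{8\sinh^3\tau},\qquad \frac{\phi'(p)}2=\frac{\cosh2K\,(\sinh2K\cos p-1)}{2\sinh^22K\,\sinh^2\epsilon(p)}.$$

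Using $\sinh\tau=\coth2K\,(\sinh2K-1)$, these give $d_0=x_0$, $\varepsilon_4/5\varepsilon_2^2=-\kappa$ and $d_2/3\varepsilon_2=-\nu$. Equations (12) and (13) now prove part (a).

On the cylinder $N$ is even. The block $N\ge4$ lies above $4\tau-hmL-O(h)$, so the same Schur complement leaves the blocks $N=0$ and $N=2$. The translation-invariant two-kink states are labelled by the length $x=1,\dots,L-1$ of the negative domain.

The kinks are free fermions under $\mathcal H_0$. For $x\le3L/4$, the operator $\mathcal H_0\ge2\tau$ therefore acts as $2\epsilon(p)$ on odd functions of $x$, up to exponentially small terms that wind around the ring.

When the kinks are far apart, each contributes the kernel $\gamma=0$ to $\sum_jW_j$. The remainder decays faster than any power of their distance $\bar x$ and of their displacement, so it is a wall term in $x$. The block is thus $\mathsf k+Fx+hw$, and Lemma 4 with $\varepsilon=2\epsilon$ and $d=0$ gives Eq. (5).

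To see that $\lambda_1$ belongs to this sector we use an argument of Simon [17]. Let $\varphi$ be the ratio of a real $\lambda_1$-eigenvector to the leading one. For large $t$, both $t\sum\sigma_j\pm\varphi$ are increasing functions of a row. By the FKG inequality, the covariance of $\varphi$ in two rows is at most $t^2$ times that of $\sum\sigma_j$. The translation-invariant observable $\sum\sigma_j$ must therefore couple to the level $\lambda_1$. This proves part (b).

We turn to the scaling of the coexistence line. By Eqs. (10) and (11),

$$\ln(\Lambda/\lambda_1)=-h^2\alpha-\tfrac12\Delta_-+\min(\Delta_-,\Delta_1)+O(L^{-2}).$$

As functions of $h$, the two branches have slopes $\pm mL(1+o(1))$. Any maximizer of $f_1$ therefore lies within $O(L^{-3})$ of the solution of $\Delta_-=\Delta_1$.

For free walls put $L'=L-x_0-\Gamma$ and $F=\tau y/L'$. The equation $\Delta_-=\Delta_1$ becomes

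$$y=1+\rho\,(y/L')^{2/3}-\kappa\tau\rho^2(y/L')^{4/3}-\nu\tau\rho\,(y/L')^{5/3},$$

and iteration gives

$$y=1+\rho L'^{-2/3}+\bigl(\tfrac23-\kappa\tau\bigr)\rho^2L'^{-4/3}-\nu\tau\rho L'^{-5/3}+O(L^{-2}).$$

Expanding $H_x=Ay/L'$ in powers of $L$ yields Eq. (6). On the cylinder $F=2\tau y/L$ leads to the same equation, with $L'=L$ and without the $\nu$ term.

For the splitting we use Lemma 2 with arbitrary $n$. The additional terms are $O(L^{-2})$ in norm, and the block $N=0$ still decouples exactly. Its upper level and the lowest symmetric level of the block $N\ge1$ are continuous in $h$. Their difference is $\Delta_--\Delta_1+O(L^{-2})$, so it vanishes at some field within $O(L^{-3})$ of $H_x$. There the true levels differ by $O(L^{-n})$. This completes the proof of the Theorem.

Since $x_0>0$ and $\Gamma\ge0$, the amplitude $D$ is positive at every $0<T<T_c$. For free walls the third exponent is therefore $-2$, and not $-7/3$ as estimated in [4]. The term has two sources: the kink wave function extrapolates to zero a distance $x_0$ inside the strip, and the magnetization is depleted near the wall. Over the widths $20\le L\le200$ used in [4], the ratio of the $L^{-2}$ and $L^{-7/3}$ terms changes only by the factor $10^{1/3}$, which may be why they were not separated.

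With Onsager's normalization of $\sigma_0$, the value $A=\sigma_0/m$ belongs to the cylinder. The free-wall value $\sigma_0/2m$ tends to $J$ as $T\to0$, in agreement with the ground-state result $H_x=J/(L-1)$ of [4]. The higher terms do not commute with this limit; for example, $C\to-\infty$.

Close to $T_c$, with $t=1-T/T_c$, the Table gives

$$A\sim t^{7/8},\qquad B\sim t^{5/24},\qquad C\sim t^{-11/24}.$$

This explains the vanishing of $A$ and $B$ and the growth of $C$ observed in [4].

The correlation length follows from parts (a) and (b) as $1/\xi=\min(\Delta_-,\Delta_1)+O(L^{-2})$. This proves Eq. (2) in the window, with $P=2m/k_BT$. For free walls

$$R=\tau,\qquad S=z_1\left[\frac{2m^2}{(k_BT)^2\sinh\tau}\right]^{1/3}.$$

On the cylinder $R$ is doubled and $S$ is multiplied by $2^{1/3}$. Equation (5) is the lattice form of the McCoy–Wu spectrum, and for small $\tau$ its coefficients reduce to those of [5,6].

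The proof also covers the periodic quantum chain $-\sum\sigma_j\sigma_{j+1}-g\sum X_j-h\sum\sigma_j$ with $0<g<1$. Lemma 1 holds with $\epsilon e^{i\phi}=2(1-ge^{-ip})$, $\tau=2(1-g)$ and $m=(1-g^2)^{1/8}$. Lemma 2 follows by Taylor expansion of $e^{-\Phi}(\mathcal H_0-hM)e^{\Phi}$ with $\Phi=\omega^{-1}(1-\chi)G$, and the rest is unchanged for translation-invariant states. The expansion of the crossing fields conjectured in [8] therefore holds for this chain up to $O(L^{-3})$. Its coefficients follow from Eq. (13) with $\varepsilon=2\epsilon$ and $d=0$, so the $L^{-2}$ coefficient is exactly zero.

To summarize, we have determined the low-lying TM spectrum of the Ising strip in a bulk field of order $1/L$, at all subcritical temperatures. It fixes the coexistence line of the excited states through order $L^{-8/3}$, proves the bubble-model form on the cylinder, and corrects that form for free walls. The estimates hold at fixed $T$ and bounded $HL$. They do not cover the critical region or the limit $L\to\infty$ at fixed field. The splitting at the crossing is shown to be smaller than any power of $1/L$, but its expected exponential decay is not proved here.

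---

[1] V. Privman and L. S. Schulman, J. Stat. Phys. **29**, 205 (1982); V. Privman and M. E. Fisher, J. Stat. Phys. **33**, 385 (1983).

[2] C. Borgs and J. Z. Imbrie, J. Stat. Phys. **69**, 487 (1992).

[3] D. B. Abraham, A. O. Parry and P. J. Upton, Phys. Rev. E **51**, 5261 (1995). We follow the account given in [4].

[4] A. Drzewiński, *Coexistence of excited states in confined Ising systems*, arXiv:cond-mat/0001291.

[5] B. M. McCoy and T. T. Wu, Phys. Rev. D **18**, 1259 (1978).

[6] P. Fonseca and A. Zamolodchikov, arXiv:hep-th/0112167.

[7] S. B. Rutkevich, arXiv:0712.3189; arXiv:2207.12215.

[8] A. Pelissetto, D. Rossini and E. Vicari, arXiv:2504.10678. See also arXiv:1806.09398 for fixed ends and arXiv:2507.00178 for open ends.

[9] D. Ioffe, S. Ott, S. Shlosman and Y. Velenik, *Critical prewetting in the 2d Ising model*, arXiv:2011.11997.

[10] B. Kaufman, Phys. Rev. **76**, 1232 (1949); T. D. Schultz, D. C. Mattis and E. H. Lieb, Rev. Mod. Phys. **36**, 856 (1964); D. B. Abraham, Stud. Appl. Math. **50**, 71 (1971).

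[11] T. Kato, J. Phys. Soc. Jpn. **4**, 334 (1949); **5**, 435 (1950).

[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

[13] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); C. Yin and A. Lucas, Phys. Rev. Lett. **131**, 050402 (2023).

[14] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] C. N. Yang, Phys. Rev. **85**, 808 (1952); G. Benettin, G. Gallavotti, G. Jona-Lasinio and A. L. Stella, Commun. Math. Phys. **30**, 45 (1973).

[17] B. Simon, Commun. Math. Phys. **31**, 127 (1973).
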